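\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\I{\mathbb{I}}
\def\one{\mathbf{1}}
\def\cL{\mathcal{L}}
\def\cG{\mathcal{G}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A short proof that the resampled regime switching estimator\\ is unbiased with finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Doumbia, Oudjane and Warin estimate $\E[g(X_T)]$, for a multidimensional diffusion $X$, by resampling weighted Euler schemes with gamma distributed steps. We give a short proof of their theorem that this estimator is unbiased, with variance $O(1/N)$ for $N$ particles. The proof rests on a pathwise domination of the potentials by i.i.d.\ random variables. It applies to every $N\ge 1$ and to every Lipschitz function $g$.
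\end{abstract}

\section{Introduction}

Fix $0\le t_0<T$ and $x_0\in\R^d$, and consider the Stochastic Differential Equation (SDE)
\begin{equation}\label{eq:sde}
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t\ ,\qquad X_{t_0}=x_0\ ,
\end{equation}
driven by a Brownian motion $W$ in $\R^d$. The quantity to be computed is
$$
u(t_0,x_0):=\E[g(X_T)]\ .
$$

Discretizing \eqref{eq:sde} on a fixed grid creates a bias. It can be removed by exact simulation \cite{BR}, by randomizing the level of a multilevel method \cite{RG}, or by weighting an Euler scheme that runs on a random grid. The last route was taken by Bally and Kohatsu-Higa \cite{BK} and by Henry-Labord\`ere, Tan and Touzi \cite{HTT}. Their grids have exponential steps, and the variance is in general infinite when $\sigma$ varies. Andersson and Kohatsu-Higa \cite{AK} repaired the first of these estimators by changing the law of the steps. Doumbia, Oudjane and Warin \cite{DOW} repaired the second with gamma steps, and then added a resampling procedure. Their main result, \cite[Theorem 5.3]{DOW}, says that the estimator built from $n$ generations of $N$ particles is unbiased, and that its mean square error is at most $C^{n+2}/N$ once $N\ge C^{n+1}$.

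Related work concerns other estimators. Agarwal and Gobet \cite{AG} obtain a finite variance for Lipschitz payoffs with a different randomization of the grid. Fearnhead, \L atuszy\'nski, Roberts and Sermaidis \cite{FLRS} use renewal times and the forward equation, with weights that contain derivatives of the coefficients. Mbalawata and S\"arkk\"a \cite{MS} treat particle filters with unbounded weights, for normalized measures and bounded test functions.

In this paper we prove the theorem of \cite{DOW} from the beginning, including the representation formula behind it. The estimators are unchanged. Each of the three parts of the original argument is replaced by a shorter one.
\begin{enumerate}
\item For the representation, \cite{DOW} differentiates a Feynman--Kac formula twice under a singular time integral. We apply the derivatives to the equation instead. They commute with the frozen generator, so It\^o's formula and a Gaussian integration by parts are enough.
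\item For the variance, \cite{DOW} runs a recursion on conditional moments, once for the plain estimator and again for the particles. We bound each potential by a fixed polynomial in the norm of one Gaussian variable. These bounds are independent of each other and of the grid, so expectations factorize. They also settle the two limits in the representation for which \cite{DOW} refers to \cite{HTT}.
\item For the particles, one induction reduces the error to an expectation along a single path, which is the one already bounded for the plain estimator. No supremum over past trajectories is taken for the test function, and no condition on $N$ appears.
\end{enumerate}
The payoff in \cite{DOW} is Lipschitz and $C^2$, and the proof given there uses a bound on $D^2g$. In that case Sections \ref{sec:rep}--\ref{sec:part} are a complete proof. The Appendix serves only to dispense with this bound. It does not use $D^2g$ at all, so it also covers the call payoffs that are tested numerically in \cite[Section 6]{DOW} and fall outside the theorem proved there.

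Several ingredients are borrowed. Freezing the coefficients, iterating, and then removing a smoothness assumption is the plan of \cite{HTT}. That paper also introduces the antithetic last step, and proves integrability by bounding the weights in terms of normalized Brownian increments. The potentials are those of \cite{DOW}. The martingale in Section \ref{sec:part} is the standard one \cite{DM}, and the separation of equal and distinct pairs of particles is familiar from \cite{CDG}.

\section{Notations and assumptions}

We put $a:=\sigma\sigma^\top$ and $\cL:=b\cdot D+\frac12\,a:D^2$, where $D$ acts on the space variable and the colon is the trace inner product. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the largest absolute entry of a vector or matrix, and
$$
\jb{z}:=1+|z|\ ,\qquad \Delta_hg(y):=g(y+h)+g(y-h)-2g(y)\ .
$$
A function is in $C_b^\infty$ if it and each of its derivatives are bounded. Empty products equal $1$. The next two assumptions hold in every statement below.

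\begin{ass}\label{ass:coef}
The matrix $\sigma(t,x)\in\R^{d\times d}$ is Borel in $(t,x)$ and Lipschitz in $x$, uniformly in $t$. There are constants $\epsilon_0,L>0$, $B\ge1$ and $\alpha\in(0,1]$ such that $|b|\le B$, $\epsilon_0\I\le a\le B\,\I$, and
$$
\|b(t,x)-b(t',x')\|+\|a(t,x)-a(t',x')\|\le L\,\big(|t-t'|^\alpha+|x-x'|\big)\ .
$$
\end{ass}

\begin{ass}\label{ass:g}
The function $g$ is $L$-Lipschitz. The gamma parameters satisfy $\theta>0$ and $0<\kappa\le\alpha\wedge\frac12$.
\end{ass}

These are the hypotheses of \cite[Theorem 5.3]{DOW}, with the standing Lipschitz condition on the SDE and without the requirement $g\in C^2$. The letter $C$ denotes constants that depend only on $d,T,\epsilon_0,B,L,\alpha,\kappa,\theta$ and on an upper bound for $|g(x_0)|$.

The gamma density $f:=f_1$ and its convolution powers are
$$
f_n(s)=\frac{s^{n\kappa-1}e^{-s/\theta}}{\Gamma(n\kappa)\,\theta^{n\kappa}}\ ,\qquad s>0\ .
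$$
Let $\bar F(s):=\int_s^\infty f$. On $(0,T]$ we have $\bar F\ge1/C$ and $s^{\kappa-1}/C\le f(s)\le Cs^{\kappa-1}$. With $\pi_n:=(T/\theta)^{n\kappa}/\Gamma(n\kappa)$, we also have
\begin{equation}\label{eq:gamma}
f_n(s)\le\frac{\pi_n}{s}\ \text{ on }(0,T]\ ,\qquad \int_0^Tf_n\le\frac{\pi_n}{\kappa}\ ,\qquad \sum_{n\ge1}A^n\pi_n<\infty\ \text{ for every }A>0\ .
\end{equation}

Apart from elementary stochastic calculus, we use one classical fact, on which \cite{DOW} also relies; see \cite[Chapter IV, Theorem 5.1]{LSU}. If $a,b,g\in C_b^\infty$ and $a\ge\epsilon_0\I$, there is $v\in C_b^\infty([0,T]\times\R^d)$ such that
\begin{equation}\label{eq:pde}
\partial_tv+\cL v=0\ ,\qquad v(T,\cdot)=g\ .
\end{equation}
It\^o's formula then gives $v(t_0,x_0)=u(t_0,x_0)$.

\section{Representation by a regime switching process}\label{sec:rep}

Let $(\tau_k)_{k\ge1}$ have density $f$ and let $(Z_k)_{k\ge1}$ be standard Gaussian vectors in $\R^d$, all independent. We write $\E_k$ for the expectation given $(\tau_j,Z_j)_{j\le k}$. Starting from $(T_0,\bar X_0)=(t_0,x_0)$, set
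\begin{equation}\label{eq:chain}
T_{k+1}=(T_k+\tau_{k+1})\wedge T\ ,\qquad
\bar X_{k+1}=\bar X_k+b_k\,\delta T_{k+1}+\sqrt{\delta T_{k+1}}\;\sigma_kZ_{k+1}\ .
\end{equation}
Here $b_k,\sigma_k,a_k$ are the coefficients at $(T_k,\bar X_k)$, and $\delta y_k:=y_k-y_{k-1}$ for any sequence $(y_k)$. The remaining time is $\ell_k:=T-T_k$, and the number of switches is $N_T:=\max\{k:T_k<T\}$. By \eqref{eq:gamma}, $\P(N_T\ge n)\le\pi_n/\kappa$ for $n\ge1$.

The weights are $P_1:=1$ and, for $1\le k\le N_T$, $P_{k+1}:=(M_{k+1}+\frac12V_{k+1})/f(\delta T_k)$, where
\begin{equation}\label{eq:weights}
M_{k+1}:=\frac{\delta b_k\cdot(\sigma_k^{-1})^\top Z_{k+1}}{\sqrt{\delta T_{k+1}}}\ ,\qquad
V_{k+1}:=\frac{\delta a_k:(\sigma_k^{-1})^\top(Z_{k+1}Z_{k+1}^\top-\I)\,\sigma_k^{-1}}{\delta T_{k+1}}\ .
\end{equation}
On $\{N_T=0\}$ let $\beta:=g(\bar X_1)/\bar F(\ell_0)$. On $\{N_T=n\}$ with $n\ge1$, let $\beta$ be the average of $(g(\bar X_{n+1})-g(\bar X_n))P_{n+1}/\bar F(\ell_n)$ over the two signs of $Z_{n+1}$. With $h_n:=\sqrt{\ell_n}\,\sigma_nZ_{n+1}$ and $g_\pm:=g(\bar X_n+b_n\ell_n\pm h_n)$, this reads
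\begin{equation}\label{eq:beta}
\beta=\frac{(g_+-g_-)\,M_{n+1}+\frac12\big(g_++g_--2g(\bar X_n)\big)V_{n+1}}{2\,\bar F(\ell_n)\,f(\delta T_n)}\ .
\end{equation}
The estimator of \cite{DOW} without resampling is $\psi:=\beta\prod_{k=1}^{N_T}P_k$.

The potentials come from a regrouping of this product. Let $r_0:=1$ and, for $1\le k\le N_T$,
\begin{equation}\label{eq:G}
r_k:=(\delta T_k)^{1-\kappa}\sqrt{\delta T_k+\|\delta b_k\|^2+\|\delta a_k\|^2}\ ,\qquad G_k:=|P_k|\,\frac{r_k}{r_{k-1}}\ .
\end{equation}
Let $G_k:=1$ for $k=0$ and for $k>N_T$. The ratios telescope, so
\begin{equation}\label{eq:R}
\psi=R\prod_{k\ge1}G_k\ ,\qquad\text{where}\quad R:=\frac{\beta}{r_{N_T}}\prod_{k=1}^{N_T}\operatorname{sign}(P_k)\ .
\end{equation}
All our moment bounds start from the following pathwise inequalities.

\begin{lem}\label{lem:path}
There is a constant $C\ge2$ such that the i.i.d.\ variables $\zeta_k:=C\jb{Z_k}^3$ satisfy
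\begin{equation}\label{eq:dom}
G_k\le\zeta_k\quad\text{for all }k\ge1\ ,\qquad\text{and}\qquad G_1\le\ell_0\,\zeta_1\quad\text{on }\{N_T\ge1\}\ .
\end{equation}
Moreover $|R|\le C\jb{Z_1}$ on $\{N_T=0\}$, and for $n\ge1$
\begin{equation}\label{eq:Rbound}
|R|\le C\jb{Z_{n+1}}^2\Big(1+\frac{|\Delta_{h_n}g(\bar X_n)|}{\ell_n}\Big)\quad\text{on }\{N_T=n\}\ .
\end{equation}
\end{lem}

\begin{proof}
Let $1\le k\le N_T$. Since $|\delta\bar X_k|\le C\sqrt{\delta T_k}\,\jb{Z_k}$ and $\kappa\le\alpha\wedge\frac12$, the square root in \eqref{eq:G} is at most $C(\delta T_k)^\kappa\jb{Z_k}$. Together with $1/f(s)\le Cs^{1-\kappa}$, this gives
\begin{equation}\label{eq:r}
r_k\le C\,\delta T_k\,\jb{Z_k}\ ,\qquad \frac{\|\delta b_k\|+\|\delta a_k\|}{f(\delta T_k)}\le Cr_k\ .
\end{equation}
The first inequality proves both bounds on $G_1=r_1$. For $2\le k\le N_T$, the second inequality at index $k-1$ and ellipticity give $|P_k|\le Cr_{k-1}\jb{Z_k}^2/\delta T_k$. Multiplying by $r_k/r_{k-1}$ proves \eqref{eq:dom}.

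The bound on $\{N_T=0\}$ follows from the Lipschitz property of $g$. For \eqref{eq:Rbound}, insert in \eqref{eq:beta} the definitions \eqref{eq:weights}, the second inequality of \eqref{eq:r}, and
\[
|g_+-g_-|\le C\sqrt{\ell_n}\,|Z_{n+1}|\ ,\qquad |g_++g_--2g(\bar X_n)|\le|\Delta_{h_n}g(\bar X_n)|+C\ell_n\ .\qedhere
\]
\end{proof}

From here on $A:=\E[\zeta_1^2]$, so that $A\ge\E[\zeta_1]\ge2$. If $g$ has a bounded second derivative, then $\Delta_hg=O(|h|^2)$ and the lemma yields
\begin{equation}\label{eq:Rsmooth}
|R|\le C_g\jb{Z_{N_T+1}}^4\ ,
\end{equation}
where $C_g$ also depends on the bound for $D^2g$.

\begin{prop}\label{prop:smooth}
If $a,b,g\in C_b^\infty$, then $u(t_0,x_0)=\sum_{k\ge0}\E[\psi\,\one_{N_T=k}]$.
\end{prop}

\begin{proof}
Let $v$ be as in \eqref{eq:pde}. For $k\le N_T$ define the operators
$$
\cL_k:=b_k\cdot D+\tfrac12\,a_k:D^2\ ,\qquad \Lambda_0:=\mathrm{Id}\ ,\qquad \Lambda_k:=\frac{\cL_k-\cL_{k-1}}{f(\delta T_k)}\quad(k\ge1)\ ,
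$$
and put $U_k:=(\Lambda_kv)(T_k,\bar X_k)$. By \eqref{eq:r}, $|U_k|\le C_vr_k$ for a constant $C_v$ depending on $v$. We claim that
\begin{equation}\label{eq:step}
U_k=\E_k\big[\beta\,\one_{N_T=k}\big]+\E_k\big[P_{k+1}U_{k+1}\one_{N_T>k}\big]\qquad\text{on }\{N_T\ge k\}\ .
\end{equation}
Both conditional expectations exist, by \eqref{eq:Rsmooth} and because $|P_{k+1}U_{k+1}|\le C_vr_k\zeta_{k+1}$.

Fix $(\tau_j,Z_j)_{j\le k}$ with $T_k<T$. Then $\cL_k$ and $\Lambda_k$ have constant coefficients, so they commute, and \eqref{eq:pde} gives
$$
(\partial_t+\cL_k)\Lambda_kv=-\Lambda_k(\cL-\cL_k)v\ .
$$
Let $Y(s)$ and $P(s)$ be the values of $\bar X_{k+1}$ and $P_{k+1}$ when $\delta T_{k+1}=s$. The variable $Y(s)$ has the law at time $s$ of the Gaussian process with generator $\cL_k$ started at $\bar X_k$. It\^o's formula for this process and the function $\Lambda_kv\in C_b^\infty$ gives
$$
U_k=\E_k\big[(\Lambda_kg)(Y(\ell_k))\big]+\int_0^{\ell_k}\E_k\big[\big(\Lambda_k(\cL-\cL_k)v\big)(T_k+s,Y(s))\big]\,ds\ .
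$$
For $s>0$ and $\phi\in C_b^\infty$, integration by parts against the density of $Z_{k+1}$ shows that $\E_k[(\Lambda_k\phi)(Y(s))]=\E_k[P(s)\phi(Y(s))]$. Hence
$$
U_k=\E_k\big[P(\ell_k)\,g(Y(\ell_k))\big]+\int_0^{\ell_k}\E_k\Big[P(s)\,\frac{\big((\cL-\cL_k)v\big)(T_k+s,Y(s))}{f(s)}\Big]f(s)\,ds\ .
$$
The fraction is the value of $U_{k+1}$ when $\tau_{k+1}=s$, so the integral is the second term of \eqref{eq:step}. The event $\{N_T=k\}=\{\tau_{k+1}\ge\ell_k\}$ has probability $\bar F(\ell_k)$ and is independent of $Z_{k+1}$. For $k\ge1$, subtracting $g(\bar X_k)$ and averaging over the sign of $Z_{k+1}$ do not change the first expectation, because $P(\ell_k)$ is centered and $Z_{k+1}$ is symmetric. So the first terms agree too, and \eqref{eq:step} holds.

Multiply \eqref{eq:step} by $P_1\cdots P_k\one_{N_T\ge k}$, take expectations, and sum over $k<n$. All terms are integrable, since $|P_1\cdots P_k|\,r_k=G_1\cdots G_k\le\zeta_1\cdots\zeta_k$ on $\{N_T\ge k\}$. The sum telescopes to
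$$
u(t_0,x_0)-\sum_{k<n}\E[\psi\,\one_{N_T=k}]=\E\big[P_1\cdots P_nU_n\one_{N_T\ge n}\big]\ .
$$
The $\zeta_k$ are independent of the grid, so the right side is at most $C_vA^n\,\P(N_T\ge n)$ in absolute value. This tends to $0$ by \eqref{eq:gamma}.
\end{proof}

\section{Variance analysis and extension to Lipschitz data}\label{sec:var}

Lemma \ref{lem:path} controls the potentials. The next lemma controls the remaining factor $R$.

\begin{lem}\label{lem:last}
For $n\ge1$, on $\{N_T\ge n-1\}$ we have $\E_{n-1}\big[\zeta_n^2R^2\,\one_{N_T=n}\big]\le Cf(\ell_{n-1})$.
\end{lem}

When $D^2g$ is bounded and $C$ may depend on its bound, this is immediate: the left side is bounded by \eqref{eq:Rsmooth}, and $f\ge f(T)>0$ on $(0,T]$. The case of a general Lipschitz $g$ is proved in the Appendix.

\begin{prop}\label{prop:var}
The variable $\Psi:=|R|\prod_{k=1}^{N_T}\zeta_k$ is square integrable, and
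\begin{equation}\label{eq:Sigma}
\E[\psi^2]\le\Sigma:=\E\Big[R^2\prod_{k=1}^{N_T}G_k\zeta_k\Big]\le C\ .
\end{equation}
\end{prop}

\begin{proof}
Lemma \ref{lem:path} gives $\E[\Psi^2\one_{N_T=0}]\le C$. For $n\ge1$, Lemma \ref{lem:last} and independence give
$$
\E[\Psi^2\one_{N_T=n}]\le CA^{n-1}\,\E\big[f(\ell_{n-1})\one_{N_T\ge n-1}\big]=CA^{n-1}f_n(\ell_0)\ .
$$
By \eqref{eq:gamma}, the sum over $n\ge1$ is at most $C/\ell_0$. Finally \eqref{eq:R} and \eqref{eq:dom} give
\[
\E[\psi^2]\le\Sigma\le\E[\Psi^2\one_{N_T=0}]+\ell_0\,\E[\Psi^2\one_{N_T\ge1}]\le C\ .\qedhere
\]
\end{proof}

This bound is uniform over the data, which allows us to drop the smoothness assumed in Proposition \ref{prop:smooth}.

\begin{prop}\label{prop:rep}
We have $\E[\psi]=u(t_0,x_0)$.
\end{prop}

\begin{proof}
Extend $a$ and $b$ to $t\in\R$ by their values at $t=0$ and $t=T$. Convolve $a$, $b$ and $(-m)\vee g\wedge m$ with smooth probability densities supported in the ball of radius $1/m$. This gives $a^m,b^m,g^m\in C_b^\infty$ such that $a^m\to a$ and $b^m\to b$ uniformly, and $g^m\to g$ locally uniformly. Put $\sigma^m:=(a^m)^{1/2}a^{-1/2}\sigma$, so that $\sigma^m(\sigma^m)^\top=a^m$. The maps $S\mapsto S^{\pm1/2}$ are Lipschitz on $\{\epsilon_0\I\le S\le B\,\I\}$. Hence $\sigma^m$ is Lipschitz in $x$ and tends to $\sigma$ uniformly.

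The new data satisfy Assumptions \ref{ass:coef} and \ref{ass:g} with the same $\epsilon_0,B,L,\alpha$, and $|g^m(x_0)|\le|g(x_0)|+L$. Let $X^m$ and $\psi^m$ be built from them with the same $W$ and $(\tau_k,Z_k)$. Propositions \ref{prop:smooth} and \ref{prop:var} give
$$
\E[g^m(X^m_T)]=\E[\psi^m]\ ,\qquad \sup_m\E[(\psi^m)^2]<\infty\ .
$$
By Gronwall's lemma $X^m_T\to X_T$ in $L^2$. As the $g^m$ are $L$-Lipschitz, $\E[g^m(X_T^m)]\to u(t_0,x_0)$. The grid is finite and does not depend on $m$, so $\psi^m\to\psi$ almost surely by \eqref{eq:chain}--\eqref{eq:beta}. Uniform integrability gives $\E[\psi^m]\to\E[\psi]$.
\end{proof}

\section{The resampling method}\label{sec:part}

\subsection{Feynman--Kac formulation}

The paths $\check X_{0:k}:=(T_j,\bar X_j)_{0\le j\le k}$ form a Markov chain. Let $K_k$ be its transition kernel from step $k-1$ to step $k$. For $k\le N_T+1$ the vector $Z_k$ can be read off from \eqref{eq:chain}, so we may regard $G_k$ as a function of $\check X_{0:k}$. The test functions of \cite{DOW} are
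\begin{equation}\label{eq:phi}
\varphi_k(\check X_{0:k}):=\E\Big[R\prod_{p\ge k}G_p\ \Big|\ \check X_{0:k}\Big]\ ,\qquad k\ge0\ .
\end{equation}
They are well defined because the integrand is dominated by $\Psi$. Proposition \ref{prop:rep}, the tower property and \eqref{eq:dom} give, in this order,
\begin{equation}\label{eq:three}
\varphi_0=u(t_0,x_0)\ ,\qquad \varphi_k=G_k\,K_{k+1}\varphi_{k+1}\ ,\qquad K_{k+1}G_{k+1}\le A\ .
\end{equation}

\subsection{The particle system and its error}

Let $N\ge1$. Generation $k$ consists of paths $\xi_k^1,\dots,\xi_k^N$, with empirical measure $\eta_k^N$. All particles start at $(t_0,x_0)$. Let $\cG_k$ be the $\sigma$-field of generations $0$ to $k$. Given $\cG_k$, each particle of generation $k+1$ independently chooses a parent $\xi_k^j$ with probability proportional to $G_k(\xi_k^j)$, and extends it according to $K_{k+1}$. Set
\begin{equation}\label{eq:gammaN}
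\gamma_k^N(\phi):=w_k\,\eta_k^N(\phi)\ ,\qquad w_k:=\prod_{p=0}^{k-1}\eta_p^N(G_p)\ .
\end{equation}
If all the $G_k(\xi_k^j)$ vanish, the parents are chosen uniformly; the choice is irrelevant, as $w_p=0$ for $p>k$. By induction, the law of $\xi_k^i$ is absolutely continuous with respect to that of $\check X_{0:k}$. Almost sure relations such as \eqref{eq:three} therefore hold at the particles.

The weight $w_{k+1}$ is $\cG_k$-measurable, and by construction
\begin{equation}\label{eq:mean}
\E\big[\gamma_{k+1}^N(\phi)\,\big|\,\cG_k\big]=\gamma_k^N(G_k\,K_{k+1}\phi)
\end{equation}
whenever $\phi\ge0$ or $\gamma_{k+1}^N(|\phi|)$ is integrable. The next lemma compares second moments of the system with an expectation along one path.

\begin{lem}\label{lem:one}
For every $k\ge1$ and every measurable $\phi\ge0$,
$$
\E\big[w_k\,\gamma_k^N(\phi)\big]\le\E\Big[\phi(\check X_{0:k})\prod_{p=1}^{k-1}G_p\,(G_p\vee A)\Big]\ .
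$$
\end{lem}

\begin{proof}
For $k=1$ there is equality, since $w_1=1$. To pass from $k$ to $k+1$, put $\tilde\phi:=G_kK_{k+1}\phi$. Then \eqref{eq:mean} gives the equality in
$$
\E\big[w_{k+1}\gamma_{k+1}^N(\phi)\big]=\frac1{N^2}\sum_{i,j=1}^N\E\big[w_k^2\,G_k(\xi_k^i)\,\tilde\phi(\xi_k^j)\big]\le\E\big[w_k\,\gamma_k^N\big((G_k\vee A)\tilde\phi\big)\big]\ .
$$
For the inequality, note that distinct particles are independent given $\cG_{k-1}$, and that $\E[G_k(\xi_k^i)\,|\,\cG_{k-1}]\le A$ by \eqref{eq:three}. So the factor $G_k(\xi_k^i)$ may be replaced by $A$ if $i\ne j$, and it equals $G_k(\xi_k^j)$ if $i=j$. Now apply the induction hypothesis to $(G_k\vee A)\tilde\phi$ and use the Markov property.
\end{proof}

The following statement contains \cite[Theorem 5.3]{DOW}.

\begin{thm}\label{thm:main}
Under Assumptions \ref{ass:coef} and \ref{ass:g}, for all $n\ge1$ and all $N\ge1$,
$$
\E\big[\gamma_n^N(\varphi_n)\big]=u(t_0,x_0)\ ,\qquad
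\E\big[\big(\gamma_n^N(\varphi_n)-u(t_0,x_0)\big)^2\big]\le\frac{\Sigma\,A^n}{N}\le\frac{C^{n+1}}{N}\ .
$$
\end{thm}

\begin{rem}
In the notation of \cite{DOW}, $r_k=(\delta T_k)^{1-\kappa}\sqrt{c_k}$ and $R=\beta_{N_T+1}H_{N_T+1}S_{1:N_T}$, so $\gamma_n^N(\varphi_n)$ is the estimator of that paper. We have made two conventions explicit. First, the grid is absorbed at $T$ as in \eqref{eq:chain}, which is how the text of \cite{DOW} describes it. Second, the step that reaches $T$ has potential $G_{N_T+1}=1$, because its weight is already part of $\beta$. The displayed definition of $G_k$ in \cite{DOW} does not single out this step, but the products there stop at $N_T$, and the theorem requires this reading. Otherwise constant coefficients and $g=1$ would give $\E[\gamma_2^N(\varphi_2)]=(T-t_0)^{3/2-\kappa}$ instead of $1$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $G_p\vee A\le A\zeta_p$ for $1\le p\le N_T$, and $G_p(G_p\vee A)=A$ for $p>N_T$. So for $k\ge1$, Lemma \ref{lem:one}, Jensen's inequality in \eqref{eq:phi}, and \eqref{eq:dom} give
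\begin{equation}\label{eq:key}
\E\big[w_k\,\gamma_k^N(\varphi_k^2)\big]\le\E\Big[R^2\prod_{p\ge k}G_p^2\ \prod_{p=1}^{k-1}G_p(G_p\vee A)\Big]\le A^{k-1}\,\Sigma\ .
\end{equation}
Let $m_k:=\gamma_k^N(\varphi_k)$. It is square integrable, because $\gamma_k^N(|\varphi_k|)^2\le w_k\gamma_k^N(\varphi_k^2)$. By \eqref{eq:three} and \eqref{eq:mean}, $(m_k)$ is a martingale with $m_0=u(t_0,x_0)$. This proves that the estimator is unbiased.

Given $\cG_{k-1}$, the variable $m_k$ is the average of the $N$ i.i.d.\ variables $w_k\varphi_k(\xi_k^i)$. Martingale increments are orthogonal and $A\ge2$, so \eqref{eq:key} gives
$$
\E[(m_n-m_0)^2]=\sum_{k=1}^n\E\big[\operatorname{Var}(m_k\,|\,\cG_{k-1})\big]\le\frac1N\sum_{k=1}^n\E\big[w_k\,\gamma_k^N(\varphi_k^2)\big]\le\frac{\Sigma\,A^n}{N}\ .
$$
Finally $\Sigma\le C$ by \eqref{eq:Sigma}.
\end{proof}

\section{Appendix: Proof of Lemma \ref{lem:last} for a Lipschitz payoff}

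For a Lipschitz $g$, the pointwise bound $|\Delta_hg|\le2L|h|$ leads to the divergent integral $\int_0ds/s$. Averaging over the base point removes the divergence. This is a Gaussian form of a classical square function estimate for second differences (see \cite{Stein,Dor}). We include a direct proof, in the spirit of the orthogonality argument of Jones \cite{Jones}.

\begin{lem}\label{lem:square}
Let $Y$ be Gaussian in $\R^d$ with covariance $\lambda\I$, where $\lambda>0$. For every $z\in\R^d$,
$$
\int_0^\lambda\E\big[|\Delta_{\sqrt s\,z}\,g(Y)|^2\big]\frac{ds}{s^2}\le12\,L^2|z|^2\jb{z}\ .
$$
\end{lem}

\begin{proof}
Assume $z\ne0$. For $h\neq0$ let $q_h(y):=|g(y+h)-g(y)|^2/|h|^2\in[0,L^2]$. The parallelogram identity gives
$$
|\Delta_hg(y)|^2/|h|^2=2q_h(y)+2q_h(y-h)-4q_{2h}(y-h)\ .
$$
If $\rho$ is the density of $Y$, then $\int|\rho(\cdot+h)-\rho|\le\int|h\cdot D\rho|\le|h|/\sqrt\lambda$. Take $h=\sqrt s\,z$ and put $J(s):=\E[q_{\sqrt s\,z}(Y)]\in[0,L^2]$. Replacing $Y-h$ by $Y$ in the last two terms, we obtain
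$$
\frac{\E\big[|\Delta_{\sqrt s\,z}\,g(Y)|^2\big]}{s|z|^2}\le4\big(J(s)-J(4s)\big)+6L^2|z|\sqrt{s/\lambda}\ .
$$
Integrate against $ds/s$ over $[\varepsilon,\lambda]$. The first term telescopes and contributes at most $4\int_\varepsilon^{4\varepsilon}J(s)\,ds/s\le4L^2\log4$. The second contributes at most $12L^2|z|$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:last}]
Fix $(\tau_j,Z_j)_{j<n}$ with $\ell:=\ell_{n-1}>0$, and write $x:=\bar X_{n-1}$. On $(0,\ell)$ the variable $\ell_n$ has density $f(\ell-s)$, and it is independent of $(Z_n,Z_{n+1})$. When $\ell_n=s$, the values of $\bar X_n$ and $h_n$ are
$$
y=x+b_{n-1}(\ell-s)+\sqrt{\ell-s}\;\sigma_{n-1}Z_n\ ,\qquad h=\sqrt s\;\sigma(T-s,y)\,Z_{n+1}\ .
$$
Put $I(s):=\E_{n-1}\big[\jb{Z_n}^6\jb{Z_{n+1}}^4|\Delta_hg(y)|^2\big]$. By \eqref{eq:Rbound},
$$
\E_{n-1}\big[\zeta_n^2R^2\one_{N_T=n}\big]\le C+C\int_0^\ell f(\ell-s)\,I(s)\,\frac{ds}{s^2}\ .
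$$
It suffices to bound the integral by $C\ell^{\kappa-1}$. Since $g$ is Lipschitz, $I(s)\le Cs$. The range $s\ge\ell/2$ thus contributes at most $C\ell^{-1}\int_0^{\ell/2}f\le C\ell^{\kappa-1}$.

Now let $s\le\ell/2$, so that $f(\ell-s)\le C\ell^{\kappa-1}$. We have $\jb{z}^6e^{-|z|^2/2}\le Ce^{-|z|^2/4}$, and
$$
|y-x|^2\le2B\ell\,|Z_n|^2+2B^2\ell^2\ ,\qquad |h|^2\le Bs\,|Z_{n+1}|^2\ .
$$
Change variables from $Z_{n+1}$ to $h$, and then from $Z_n$ to $y$. Both changes are affine, and ellipticity bounds their Jacobians. This gives
$$
I(s)\le C\iint|\Delta_hg(y)|^2\;\frac{e^{-|y-x|^2/(8B\ell)}}{\ell^{d/2}}\;\frac{e^{-|h|^2/(4Bs)}}{s^{d/2}}\,dy\,dh\le C\,\E\big[|\Delta_{\sqrt s\,Z}\,g(Y)|^2\big]\ ,
$$
where $Y\sim\mathcal N(x,4B\ell\,\I)$ and $Z\sim\mathcal N(0,2B\,\I)$ are independent and do not depend on $s$. Apply Lemma \ref{lem:square} given $Z$, with $\lambda=4B\ell\ge\ell/2$, and average over $Z$. We get $\int_0^{\ell/2}I(s)\,ds/s^2\le C$, so this range also contributes at most $C\ell^{\kappa-1}$.
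\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} A.~Agarwal and E.~Gobet. Finite variance unbiased estimation of stochastic differential equations. In \emph{Proceedings of the 2017 Winter Simulation Conference}, pages 1950--1961, 2017.

\bibitem{AK} P.~Andersson and A.~Kohatsu-Higa. Unbiased simulation of stochastic differential equations using parametrix expansions. \emph{Bernoulli}, 23:2028--2057, 2017.

\bibitem{BK} V.~Bally and A.~Kohatsu-Higa. A probabilistic interpretation of the parametrix method. \emph{Ann. Appl. Probab.}, 25:3095--3138, 2015.

\bibitem{BR} A.~Beskos and G.~O. Roberts. Exact simulation of diffusions. \emph{Ann. Appl. Probab.}, 15:2422--2444, 2005.

\bibitem{CDG} F.~C\'erou, P.~Del Moral and A.~Guyader. A nonasymptotic theorem for unnormalized Feynman--Kac particle models. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 47:629--649, 2011.

\bibitem{DM} P.~Del Moral. \emph{Feynman--Kac Formulae}. Springer, 2004.

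\bibitem{Dor} J.~R. Dorronsoro. A characterization of potential spaces. \emph{Proc. Amer. Math. Soc.}, 95:21--31, 1985.

\bibitem{DOW} M.~Doumbia, N.~Oudjane and X.~Warin. Unbiased Monte Carlo estimate of stochastic differential equations expectations. \emph{ESAIM Probab. Stat.}, 21:56--87, 2017. Numbering follows arXiv:1601.03139.

\bibitem{FLRS} P.~Fearnhead, K.~\L atuszy\'nski, G.~O. Roberts and G.~Sermaidis. Continuous-time importance sampling: Monte Carlo methods which avoid time-discretisation error. arXiv:1712.06201, 2017.

\bibitem{HTT} P.~Henry-Labord\`ere, X.~Tan and N.~Touzi. Unbiased simulation of stochastic differential equations. \emph{Ann. Appl. Probab.}, 27:3305--3341, 2017.

\bibitem{Jones} P.~W. Jones. Square functions, Cauchy integrals, analytic capacity, and harmonic measure. In \emph{Harmonic Analysis and Partial Differential Equations}, Lecture Notes in Math. 1384, pages 24--68. Springer, 1989.

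\bibitem{LSU} O.~A. Lady\v{z}enskaja, V.~A. Solonnikov and N.~N. Ural'ceva. \emph{Linear and Quasilinear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{MS} I.~S. Mbalawata and S.~S\"arkk\"a. Moment conditions for convergence of particle filters with unbounded importance weights. arXiv:1403.6585, 2014.

\bibitem{RG} C.-H. Rhee and P.~W. Glynn. Unbiased estimation with square root convergence for SDE models. \emph{Oper. Res.}, 63:1026--1043, 2015.

\bibitem{Stein} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\end{thebibliography}
\end{document}
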